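\documentclass[11pt]{amsart}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{braket}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\vg}{\mathbf{g}}
\newcommand{\vk}{\mathbf{k}}
\newcommand{\vp}{\mathbf{p}}
\newcommand{\vq}{\mathbf{q}}
\newcommand{\vr}{\mathbf{r}}
\newcommand{\vK}{\mathbf{K}}
\newcommand{\vR}{\mathbf{R}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\HFBI}{\hat{H}_{\rm FBI}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}

\newtheorem{result}{Result}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title[Pair products and Hartree-Fock ground states]{Pair Products and the Hartree-Fock Ground States of Magic Angle Twisted Bilayer Graphene}
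\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
At half-filling, the flat band interacting Hamiltonian of chiral magic angle twisted bilayer graphene has Slater determinants among its exact ground states. Stubbs, Becker, and Lin classified them: there are two when spin and valley are absent, and they form five orbits of ${\rm U}(4)\times{\rm U}(4)$ in the full model. We give a short, self-contained proof of this classification. It rests on one fact, that the pointwise inner products of the flat band Bloch functions are linearly independent. Given this fact, the classification follows from two products of matrix units. The proof treats all the spin and valley models at once, and it works on every momentum grid with at least two points.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

In the chiral limit \cite{TKV}, the Bistritzer-MacDonald model \cite{BM} of twisted bilayer graphene has exactly flat bands at a discrete set of magic angles. Projecting the Coulomb repulsion onto these bands gives the flat band interacting (FBI) Hamiltonian, a standard model for the correlated insulator at half-filling. This Hamiltonian is a sum of squares, and certain ferromagnetic Slater determinants are annihilated by every term \cite{KV,Bultinck,Lian}.

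It is harder to show that no other Slater determinant is a ground state. Becker, Lin, and Stubbs \cite{BLS} proved this for translation invariant, uniformly filled states without spin or valley. Stubbs, Becker, and Lin \cite{SBL} removed these restrictions and obtained the complete classification. The purpose of this paper is to give a simpler proof of their theorem.

\subsection{Main Results}

Let TBG-2 denote the chiral model at a magic angle with two flat bands per spin and valley. We first show that the infinitely many terms of the FBI Hamiltonian can be replaced by finitely many equations which do not involve the Bloch functions.

\begin{result}[Informal Version of Proposition~\ref{prop:zero}]
A many-body state has zero energy if and only if it is an eigenvector, with prescribed eigenvalues, of certain hopping operators $\hat T_{\vk\vk'}$ whose coefficients are all $0$ or $1$.
\end{result}

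Each $\hat T_{\vk\vk'}$ acts as a matrix unit on the bands of one chirality and as the transposed matrix unit on the others. Multiplying two such matrices separates the chiralities, and this gives \cite[Theorems 1--3]{SBL}.

\begin{result}[Informal Version of Theorem~\ref{thm:main} and Corollary~\ref{cor:orbits}]
On any momentum grid with at least two points, the Hartree-Fock ground states of TBG-2 at half-filling are translation invariant and consist of
\begin{itemize}
\item two ferromagnetic Slater determinants, without spin or valley;
\item three orbits of ${\rm U}(2)\times{\rm U}(2)$, with valley;
\item five orbits of ${\rm U}(4)\times{\rm U}(4)$, with valley and spin.
\end{itemize}
\end{result}

The proof uses no lemma from \cite{BLS,SBL}. Apart from elementary complex analysis and linear algebra, it needs only the analyticity of solutions of elliptic systems. With no change it also covers magic angles of any multiplicity, which were not classified in \cite{SBL}.

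\subsection{Discussion and open question}

The proof in \cite{SBL} computes the Hartree-Fock energy by Wick's theorem and rewrites it using commutators. It then transports the density matrix along paths of invertible form factors, which requires an assumption on the grid. Translation breaking is excluded using Sylvester equations and the zeros of theta functions, with extra arguments for the pairs $(\vk,-\vk)$ and for $\vk=\mathbf 0$. A sum rule from \cite{BLS} finishes the proof. None of these steps is needed here. Some of them apply to general FBI Hamiltonians, and we do not reprove those general statements.

The closest work to ours is that of Stubbs, Ragone, MacDonald, and Lin \cite{SRML}, who proved that all many-body ground states are linear combinations of Hartree-Fock ground states. The idea of extracting individual hopping operators from the density operator appears there. It is carried out with Jacobi theta functions on sufficiently fine grids, and is followed by highest weight theory. Here the extraction is a local argument on one disc, and the Hartree-Fock classification needs no representation theory. More recently, Stubbs and Zworski \cite{SZ} used Chern numbers to prove an analogue of the spinless, valleyless case for continuous momenta. Their states are translation invariant by assumption, so that result does not address translation breaking.

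The two halves of Lemma~\ref{lem:indep} are known devices. The Wronskian of two zero modes, and the factorization of a flat band into holomorphic functions times a fixed spinor, go back to \cite{TKV}; see also \cite{PM}. Recovering a sesquiholomorphic function from its diagonal is classical. It is the reason that the density determines the density matrix in the lowest Landau level \cite{MG}, and that every matrix is a Berezin-Toeplitz operator \cite{BMS}. Our contribution is to observe that these facts, together with the products \eqref{eq:products}, give the whole classification.

The Wronskian argument is special to two layers. We do not know for which twisted multilayers Lemma~\ref{lem:indep} remains true.

\subsection{Organization}
\begin{itemize}
\item Section~\ref{sec:model} defines the model.
\item Section~\ref{sec:pair} proves the linear independence of pair products and describes the zero energy states.
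\item Section~\ref{sec:hf} proves the classification.
\item Section~\ref{sec:ext}, which is not needed for the classification, treats degenerate magic angles and recovers the theorem of \cite{SRML}.
\end{itemize}

\subsection{Notation}
Our notation is close to that of \cite{SBL}. Operators on Fock space carry a hat, and single particle operators do not. The inner product $\langle\cdot,\cdot\rangle$ on $\CC^n$ is antilinear in its first argument. We identify $\vr=(x_1,x_2)$ with $z=x_1+ix_2$. Momenta that appear as indices are read modulo the reciprocal lattice.

\section{The Flat-Band Interacting Hamiltonian for Twisted Bilayer Graphene}
\label{sec:model}

Let $\Gamma$ be the moir\'e lattice, $\Omega$ its unit cell, and $\Gamma^*$ the reciprocal lattice. The chiral Hamiltonian is
\begin{equation}
H=\begin{bmatrix}0&D^\dagger\\ D&0\end{bmatrix},\qquad
D=-2i\partial_{\bar z}+A(\vr),\qquad
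A(\vr)=\alpha\begin{bmatrix}0&t(\vr)\\ t(-\vr)&0\end{bmatrix}.
\end{equation}
The tunneling potential $t$ is real analytic and satisfies $t(\vr+\vR)=e^{i\vK\cdot\vR}t(\vr)$ for $\vR\in\Gamma$, where $3\vK\in\Gamma^*$. This includes the Bistritzer-MacDonald potential used in \cite{SBL}. As in \cite{BHZfine}, a $\CC^2$-valued function $\psi$ has \emph{momentum} $\vk$ if
\begin{equation}
L_{\vR}\,\psi(\vr+\vR)=e^{i\vk\cdot\vR}\psi(\vr)\quad(\vR\in\Gamma),\qquad
L_{\vR}:=\diag(e^{i\vK\cdot\vR},e^{-i\vK\cdot\vR}).
\end{equation}
The layer phases $L_{\vR}$ can be removed by a gauge transformation which preserves pointwise inner products.

The model TBG-2 is the case of a simple magic angle: for every $\vk\in\R^2$, the solutions of $D\psi=0$ with momentum $\vk$ form a line. We let $\psi_{\vk}$ span this line, with $\int_\Omega\|\psi_{\vk}\|^2\ud\vr=1$. Every solution of a linear elliptic system with real analytic coefficients is real analytic \cite{MN}, so each $\psi_{\vk}$ is real analytic.

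All other flat band functions are built from the $\psi_{\vk}$. The matrix $J=\left[\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right]$ satisfies $J\overline{A}=-A^\dagger J$ and $J\overline{L_{\vR}}=L_{\vR}J$. Hence $D^\dagger J\overline{\psi}=-J\overline{D\psi}$, and $\psi\mapsto J\overline\psi$ is a bijection from $\ker D$ to $\ker D^\dagger$ which reverses momentum. The second valley is the complex conjugate of the first. The flat band functions with momentum $\vk$ are therefore
\begin{equation}
\label{eq:bands}
\underbrace{\begin{bmatrix}\psi_{\vk}\\0\end{bmatrix},\quad
\begin{bmatrix}0\\J\overline{\psi_{-\vk}}\end{bmatrix}}_{\text{first valley}},\qquad
\underbrace{\begin{bmatrix}\overline{\psi_{-\vk}}\\0\end{bmatrix},\quad
\begin{bmatrix}0\\J\psi_{\vk}\end{bmatrix}}_{\text{second valley}},
\end{equation}
and spin doubles this list. Different valleys and spins occupy different components of the wavefunction.

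A band has \emph{chirality} $+$ if it is built from $\psi_{\vk}$, and chirality $-$ if it is built from $\overline{\psi_{-\vk}}$. There are $M$ bands of each chirality, where $M=1$ without spin or valley, $M=2$ with valley, and $M=4$ with both. We index the bands by $\mc N=\{+,-\}\times\{1,\dots,M\}$ and write $\psi_{n\vk}$ or $\psi_{\pm,s,\vk}$ for their Bloch functions. By \eqref{eq:bands}, different bands are orthogonal at every point $\vr$, and for every $s$
\begin{equation}
\label{eq:pair}
\langle\psi_{+,s,\vk}(\vr),\psi_{+,s,\vk'}(\vr)\rangle
=\langle\psi_{-,s,-\vk'}(\vr),\psi_{-,s,-\vk}(\vr)\rangle
=\langle\psi_{\vk}(\vr),\psi_{\vk'}(\vr)\rangle=:g_{\vk\vk'}(\vr).
\end{equation}
We call the functions $g_{\vk\vk'}$ the \emph{pair products}.

Given generators $\vg_1,\vg_2$ of $\Gamma^*$ and positive integers $n_1,n_2$, the momentum grid is
\[
\mc K=\Big\{\tfrac{i}{n_1}\vg_1+\tfrac{j}{n_2}\vg_2:0\le i<n_1,\ 0\le j<n_2\Big\},\qquad N_{\vk}=n_1n_2 .
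\]
Note that $\mc K+\Gamma^*$ is a lattice. For $n\in\mc N$ and $\vk\in\mc K$, let $\hat f^\dagger_{n\vk}$ and $\hat f_{n\vk}$ be the fermionic creation and annihilation operators of $\psi_{n\vk}$. The FBI Hamiltonian is
\begin{equation}
\label{eq:fbi}
\begin{split}
\HFBI&=\frac1{N_{\vk}|\Omega|}\sum_{\vq\in\mc K+\Gamma^*}\hat V(\vq)\,\hat\rho(\vq)\hat\rho(-\vq),\\
\hat\rho(\vq)&=\sum_{\vk\in\mc K}\sum_{m,n\in\mc N}[\Lambda_{\vk}(\vq)]_{mn}
\Big(\hat f^\dagger_{m\vk}\hat f_{n(\vk+\vq)}-\tfrac12\delta_{mn}\delta_{\vq\in\Gamma^*}\Big),\\
[\Lambda_{\vk}(\vq)]_{mn}&=\int_\Omega e^{-i\vq\cdot\vr}\langle\psi_{m\vk}(\vr),\psi_{n(\vk+\vq)}(\vr)\rangle\ud\vr .
\end{split}
\end{equation}
By Parseval's identity, $\Lambda_{\vk}(\vq)$ is the form factor of \cite{SBL}. We assume that $\hat V(\vq)>0$ for all $\vq$ and that the series converges, as it does when $\hat V$ is bounded.

\section{Pair Products and Zero Energy States}
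\label{sec:pair}

The following lemma is the only place where we solve the equation $D\psi=0$.

\begin{lemma}
\label{lem:indep}
The $N_{\vk}^2$ functions $g_{\vk\vk'}$, $\vk,\vk'\in\mc K$, are linearly independent.
\end{lemma}

\begin{proof}
Choose $\vp\notin\mc K+\Gamma^*$ and put $w=\psi_{\vp}$. For $\vk\in\mc K$, let $\Delta=\det[\psi_{\vk},w]$. Both columns solve $2i\partial_{\bar z}\psi=A\psi$, so $2i\partial_{\bar z}\Delta=(\Tr A)\Delta=0$. Since $\det L_{\vR}=1$, we also have $\Delta(\vr+\vR)=e^{i(\vk+\vp)\cdot\vR}\Delta(\vr)$. Thus $\Delta$ is entire and bounded, hence constant. The constant is zero because $\vk+\vp\notin\Gamma^*$.

Fix a disc $B$, with center $z_0$, on which $w$ does not vanish. Since $\Delta=0$, on $B$ we have $\psi_{\vk}=h_{\vk}w$ for a smooth scalar function $h_{\vk}$. It is holomorphic, because $0=D\psi_{\vk}=-2i(\partial_{\bar z}h_{\vk})w$. The $\psi_{\vk}$ have distinct momenta, so they are linearly independent, and by analyticity they remain so on $B$. Thus no nontrivial combination of the $h_{\vk}$ has zero Taylor series at $z_0$. In other words, the vectors $v_j=\big(h_{\vk}^{(j)}(z_0)\big)_{\vk\in\mc K}$, $j\ge0$, span $\CC^{\mc K}$.

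Now let $C$ be a matrix with $\sum C_{\vk\vk'}g_{\vk\vk'}=0$. Dividing by $\|w\|^2$ gives $\sum C_{\vk\vk'}\overline{h_{\vk}}h_{\vk'}=0$ on $B$. Applying $\partial_{\bar z}^j\partial_z^l$ at $z_0$ gives $\langle v_j,Cv_l\rangle=0$ for all $j,l\ge0$. Hence $C=0$.
\end{proof}

For $\vk,\vk'\in\mc K$, define the hopping operator
\begin{equation}
\hat T_{\vk\vk'}=\sum_{s=1}^M\Big(\hat f^\dagger_{+,s,\vk}\hat f_{+,s,\vk'}+\hat f^\dagger_{-,s,-\vk'}\hat f_{-,s,-\vk}\Big).
\end{equation}

\begin{proposition}[Zero energy states]
\label{prop:zero}
The operator $\HFBI$ is positive semidefinite. A state $\ket\Phi$ has zero energy if and only if
\begin{equation}
\label{eq:zero}
\hat T_{\vk\vk'}\ket\Phi=M\delta_{\vk\vk'}\ket\Phi\qquad\text{for all }\vk,\vk'\in\mc K .
\end{equation}
\end{proposition}

\begin{proof}
Consider the density in real space,
\[
\hat n(\vr)=\sum_{\vk,\vk'\in\mc K}\sum_{m,n\in\mc N}\langle\psi_{m\vk}(\vr),\psi_{n\vk'}(\vr)\rangle
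\Big(\hat f^\dagger_{m\vk}\hat f_{n\vk'}-\tfrac12\delta_{mn}\delta_{\vk\vk'}\Big).
\]
Translation by $\vR\in\Gamma$ multiplies the $(\vk,\vk')$ term by $e^{i(\vk'-\vk)\cdot\vR}$, so this term has Fourier modes only in $\vk'-\vk+\Gamma^*$. Comparing with \eqref{eq:fbi}, we see that the Fourier series of $\hat n$ is
\[
\hat n(\vr)=\frac1{|\Omega|}\sum_{\vq\in\mc K+\Gamma^*}e^{i\vq\cdot\vr}\hat\rho(\vq).
\]
Since $\hat n(\vr)$ is Hermitian, $\hat\rho(\vq)=\hat\rho(-\vq)^\dagger$. So the energy of $\ket\Phi$ is a sum of the numbers $\|\hat\rho(-\vq)\ket\Phi\|^2$ with positive weights. It vanishes exactly when $\hat n(\vr)\ket\Phi=0$ for all $\vr$. By \eqref{eq:pair},
\[
\hat n(\vr)\ket\Phi=\sum_{\vk,\vk'\in\mc K}g_{\vk\vk'}(\vr)\,\big(\hat T_{\vk\vk'}-M\delta_{\vk\vk'}\big)\ket\Phi .
\]
By Lemma~\ref{lem:indep}, applied to each coordinate, this vanishes for all $\vr$ if and only if \eqref{eq:zero} holds.
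\end{proof}

\section{The Hartree-Fock Ground State Manifold}
\label{sec:hf}

Grouping the bands by chirality, we write the single particle space as
\[
\mc H=(\CC^{\mc K}\otimes\CC^M)\oplus(\CC^{\mc K}\otimes\CC^M).
\]
A Slater determinant $\ket\Psi$ is determined up to a phase by its one-body reduced density matrix (1-RDM) $P$, the orthogonal projection onto the occupied subspace of $\mc H$. The $2M\times2M$ blocks of $P$ are $[P(\vk,\vk')]_{mn}=\braket{\Psi|\hat f^\dagger_{n\vk'}\hat f_{m\vk}|\Psi}$. A \emph{Hartree-Fock ground state} at half-filling is a minimizer of the energy among all Slater determinants with $\Tr P=MN_{\vk}$. Neither translation invariance nor uniform filling is assumed.

\subsection{Classification}

\begin{theorem}
\label{thm:main}
Let $N_{\vk}\ge2$. The Hartree-Fock ground states of TBG-2 at half-filling have zero energy. They are exactly the Slater determinants with
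\begin{equation}
\label{eq:main}
P(\vk,\vk')=\delta_{\vk\vk'}\begin{bmatrix}P_+&0\\0&P_-\end{bmatrix},\qquad \rank P_++\rank P_-=M,
\end{equation}
where $P_\pm$ are orthogonal projections on $\CC^M$ that do not depend on $\vk$.
\end{theorem}

\begin{proof}
Let $\ket\Psi$ be any Slater determinant. Choose an orthonormal basis $\{e_a\}$ of eigenvectors of its 1-RDM $P$, with creation operators $\hat c_a^\dagger$. For a matrix $T$ on $\mc H$, the second quantization $\hat T=\sum_{a,b}\langle e_a,Te_b\rangle\hat c_a^\dagger\hat c_b$ satisfies
\[
\hat T\ket\Psi=\Tr(PT)\ket\Psi+\sum_{a\text{ empty}}\ \sum_{b\text{ occupied}}\langle e_a,Te_b\rangle\,\hat c_a^\dagger\hat c_b\ket\Psi .
\]
The states $\ket\Psi$ and $\hat c_a^\dagger\hat c_b\ket\Psi$ on the right are orthonormal. Hence $\hat T\ket\Psi=\lambda\ket\Psi$ if and only if $(I-P)TP=0$ and $\Tr(PT)=\lambda$.

The operator $\hat T_{\vk\vk'}$ is the second quantization of
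\[
T_{\vk\vk'}=(E_{\vk,\vk'}\otimes I)\oplus(E_{-\vk',-\vk}\otimes I),
\]
where $E_{\vk,\vk'}=\ket{\vk}\bra{\vk'}$ are the matrix units on $\CC^{\mc K}$. This family is closed under adjoints, since $T_{\vk\vk'}^\dagger=T_{\vk'\vk}$. So by Proposition~\ref{prop:zero}, $\ket\Psi$ has zero energy if and only if
\begin{equation}
\label{eq:conditions}
[P,T_{\vk\vk'}]=0\quad\text{and}\quad\Tr(PT_{\vk\vk'})=M\delta_{\vk\vk'}\qquad\text{for all }\vk,\vk'\in\mc K .
\end{equation}

For $\vk\ne\vk'$ we have
\begin{equation}
\label{eq:products}
T_{\vk\vk}T_{\vk\vk'}=(E_{\vk,\vk'}\otimes I)\oplus0,\qquad
T_{\vk\vk'}T_{\vk\vk}=0\oplus(E_{-\vk',-\vk}\otimes I).
\end{equation}
Since $N_{\vk}\ge2$, the off-diagonal matrix units generate all matrices on $\CC^{\mc K}$. Therefore the $T_{\vk\vk'}$ generate the algebra of all matrices $(X\otimes I)\oplus(Y\otimes I)$. The first condition in \eqref{eq:conditions} says that $P$ commutes with this algebra, that is,
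\[
P=(I\otimes P_+)\oplus(I\otimes P_-)
\]
with $P_\pm$ orthogonal projections. For such $P$ we have $\Tr(PT_{\vk\vk'})=(\rank P_++\rank P_-)\delta_{\vk\vk'}$, so the second condition says that the ranks add up to $M$.

Thus the Slater determinants of zero energy are exactly those in \eqref{eq:main}. They exist and are half-filled, and $\HFBI\ge0$, so they are exactly the Hartree-Fock ground states.
\end{proof}

\subsection{Application to Spinless, Valleyful, and Spinful Models}

Let ${\rm U}(M)\times{\rm U}(M)$ act on $\CC^{2M}$ by rotating the bands of each chirality among themselves. To compare with \cite{SBL}, order the bands as in \eqref{eq:bands}, with spin as the outermost index. The chiralities are then $(+,-)$, $(+,-,-,+)$, and $(+,-,-,+,+,-,-,+)$ in the three models.

\begin{corollary}[{\cite[Theorems 1--3]{SBL}}]
\label{cor:orbits}
Let $N_{\vk}\ge2$. The Hartree-Fock ground states of TBG-2 at half-filling are exactly those with $P(\vk,\vk')=\delta_{\vk\vk'}UP_0U^\dagger$, where $U\in{\rm U}(M)\times{\rm U}(M)$ and $P_0$ are independent of $\vk$, and $P_0$ is one of the following.
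\begin{enumerate}
\item Without spin or valley (here $UP_0U^\dagger=P_0$): $\diag(1,0)$, $\diag(0,1)$.
\item With valley: $\diag(1,0,0,1)$, $\diag(1,1,0,0)$, $\diag(0,1,1,0)$.
\item With valley and spin:
\begin{gather*}
\diag(1,0,0,1,1,0,0,1),\quad \diag(1,1,0,1,1,0,0,0),\quad \diag(1,1,1,1,0,0,0,0),\\
\diag(0,0,1,0,0,1,1,1),\quad \diag(0,1,1,0,0,1,1,0).
\end{gather*}
\end{enumerate}
\end{corollary}

\begin{proof}
Orthogonal projections of equal rank are unitarily conjugate, so the orbits in \eqref{eq:main} are labeled by $\rank P_+$. In each list, $P_0$ has rank $M$ and $\rank P_+$ runs through $M,M-1,\dots,0$.
\end{proof}

\begin{remark}
\begin{enumerate}
\item In \cite{SBL} the second band is written using $\overline{\psi_{\vk}(-\vr)}$, which equals $J\overline{\psi_{-\vk}(\vr)}$ up to a phase because both span the same line. Phases that depend only on momentum and chirality do not affect \eqref{eq:main}.
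\item The hypothesis $N_{\vk}\ge2$ cannot be dropped. On the one-point grid, $\hat T_{\mathbf{00}}$ is the number operator, and every half-filled state has zero energy. This grid is also implicitly excluded in \cite{SBL}, where the proof uses a nonzero grid momentum.
\end{enumerate}
\end{remark}

\section{Extension to Degenerate Magic Angles and Many-Body States}
\label{sec:ext}

\subsection{Degenerate Magic Angles}

At any magic angle, the solutions of $D\psi=0$ with momentum $\vk$ form a space whose dimension $\mu$ does not depend on $\vk$ \cite[Theorem 1]{BHZdeg}. Choose an orthonormal basis $\psi_{\vk,1},\dots,\psi_{\vk,\mu}$ of this space, and define $2M\mu$ bands by \eqref{eq:bands}.

Lemma~\ref{lem:indep} used only that the $\psi_{\vk}$ are linearly independent zero modes with momenta in $\mc K$, and that a nonzero zero mode with momentum $\vp$ exists. Hence Sections~\ref{sec:pair} and~\ref{sec:hf} apply with the index set $\mc K$ replaced by $\mc K\times\{1,\dots,\mu\}$, where $-(\vk,i):=(-\vk,i)$. For $\mu N_{\vk}\ge2$, the Hartree-Fock ground states at half-filling are exactly those with
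\[
P(\vk,\vk')=\delta_{\vk\vk'}\,I_{\mu\times\mu}\otimes(P_+\oplus P_-),\qquad\rank P_++\rank P_-=M .
\]
In particular, the spinless, valleyless model with four flat bands (TBG-4) has exactly two. This was shown in \cite{BLS} within the class of translation invariant, uniformly filled states.

\subsection{Many-Body Ground States}

We return to TBG-2. The following statement was conjectured in \cite{SBL} and proved for sufficiently fine grids in \cite{SRML}. Its proof uses skew Howe duality \cite[Section 4.1]{Howe}: as a representation of ${\rm GL}(N)\times{\rm GL}(M)$,
\begin{equation}
\label{eq:howe}
{\textstyle\bigwedge}(\CC^N\otimes\CC^M)=\bigoplus_\lambda S_\lambda(\CC^N)\otimes S_{\lambda^\top}(\CC^M).
\end{equation}
Here $\lambda$ runs over Young diagrams with at most $N$ rows and $M$ columns, and $S_\lambda$ denotes the irreducible representation with highest weight $\lambda$.

\begin{corollary}
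For $N_{\vk}\ge2$, the Hartree-Fock ground states span $\ker\HFBI$.
\end{corollary}

\begin{proof}
Let $\HFBI\ket\Phi=0$ and $\vk\ne\vk'$. By \eqref{eq:zero}, both $\hat T_{\vk\vk'}$ and $[\hat T_{\vk\vk},\hat T_{\vk\vk'}]$ annihilate $\ket\Phi$. Second quantization preserves commutators, so these operators are the sum and the difference of the second quantizations of the two matrices in \eqref{eq:products}. Each of the two therefore annihilates $\ket\Phi$. It follows that $\ket\Phi$ is invariant under $\mathfrak{sl}(N_{\vk})$ acting on either chirality.

In \eqref{eq:howe} with $N=N_{\vk}$, the $\mathfrak{sl}(N_{\vk})$-invariant vectors come from the rectangles with $N_{\vk}$ rows and $j$ columns, $0\le j\le M$. Each rectangle contributes an irreducible representation $\mc R_j$ of ${\rm GL}(M)$, with $j$ particles at every momentum. The Slater determinants of the subspaces $\CC^{\mc K}\otimes W$ with $\dim W=j$ lie in $\mc R_j$. Their span is ${\rm GL}(M)$-invariant, so it is all of $\mc R_j$. Finally, $\hat T_{\vk\vk}\ket\Phi=M\ket\Phi$ places $\ket\Phi$ in $\bigoplus_j\mc R_j\otimes\mc R_{M-j}$, which is the span of the states \eqref{eq:main}.
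\end{proof}

\end{document}
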